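\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbbm{R}}
\newcommand{\C}{\mathbbm{C}}
\newcommand{\E}{\mathbbm{E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{How fast can two Hamiltonians reach every unitary?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cost of synthesizing an arbitrary unitary by alternating between two Hamiltonians of bounded norm. For two independent traceless GUE matrices on $\C^d$, with probability tending to one, every $W\in SU(d)$ is produced exactly with $(1+o(1))d^2$ switches in total time at most $2d^2$. Only forward evolutions are used. The number of switches matches the dimension count, including the constant, and the time is optimal up to a factor $d^{o(1)}$. This proves the quadratic scaling predicted by Lloyd and Maity. If a constant error is tolerated, then $o(d^2)$ switches and time $o(d^2)$ suffice. We also bound both resources for every universal pair, using the spectral gap of a fourth-moment operator.
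\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A quantum system whose Hamiltonian can be toggled between two values $H_1,H_2$ on $\C^d$ implements the unitaries
\begin{equation}\label{eq:word}
 W=e^{it_1K_1}e^{it_2K_2}\cdots e^{it_nK_n},\qquad K_j\in\{H_1,H_2\},\quad t_j\geq0 .
\end{equation}
For almost every pair, all unitaries arise in this way \cite{Llo95}. Such a protocol consumes two resources: the number of switches, which is at most $n-1$, and the total time $T=\sum_jt_j$. We measure time in units in which both operator norms are of order one. Global phases are disregarded, so the Hamiltonians are traceless and the targets lie in $SU(d)$.

Exact synthesis of all targets needs $n\geq d^2-1$, by counting parameters. We show that for a typical pair this count is asymptotically attained, with factors that last less than two time units on average.\vspace*{5pt}

\paragraph{\bf Related work}
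The number of switches is bounded uniformly in the target \cite{DAl02}, and its optimal value is known for $d=2$ \cite{Low72}. Our starting point is the paper of Garbaravi\v{c}ius and Wolf \cite{GW26}. They show that $O(d)$ switches suffice in expectation to reach a dense set of unitaries, if the spectra are rationally independent and the relative eigenbasis is Haar random. They also note that no explicit bound was known for a general pair. Their construction lets each evolution explore a whole torus, and this takes long: any scheme with $O(d)$ switches needs time $e^{\Omega(d)}$ (Theorem~\ref{thm:lower}).

The use of about $d^2$ durations as control parameters goes back to Harel and Akulin \cite{HA99}. Lloyd and Maity \cite{LM19} argued that $O(d^2)$ factors and time $O(d^2)$ suffice for two random Hamiltonians, each of which may be applied with either sign. Their argument reaches a ball around one word and then repeats it. It rests on a conjecture about the rank of the Jacobian, tested for $d\leq5$, and on the assumption that the radius of the ball does not shrink with $d$. Full rank alone does not give global coverage, as is stressed for optical circuits in \cite{AB25}.

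Rigorous upper bounds are available with more control or more structure. With $d$ diagonal control fields, time $O(d^3/g_{\min})$ suffices, where $g_{\min}$ is the smallest coupling \cite{LABR19}. Depth bounds for a neighborhood of the identity, and global bounds for structured families of generators, are derived in \cite{Tsv26}. The time needed for state transfer in large generic systems is studied in \cite{CM26}. Lower bounds by counting appear in \cite{PQSV11,LM14,JPV26}. For a generic pair, we know of no earlier proof of a time bound $d^{2+o(1)}$, nor of exact synthesis with $O(d^2)$ switches in polynomial time.\vspace*{5pt}

\paragraph{\bf Overview of results}
The main result is Theorem~\ref{thm:main}. Let $H_1,H_2$ be the traceless parts of independent GUE matrices, normalized so that their norms tend to $2$. With probability tending to one, \emph{every} $W\in SU(d)$ has an \emph{exact} representation \eqref{eq:word} with
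\[
 n\leq(1+o(1))\,d^2\qquad\text{and}\qquad T\leq2d^2 .
\]
Conversely, every pair of bounded Hamiltonians needs time $d^{2-o(1)}$, even with unlimited switching and a constant error (Theorem~\ref{thm:lower}).

For an arbitrary universal pair of norm one, Theorem~\ref{thm:general} bounds both $n$ and $T$ by $C\gamma^{-1}\sigma^{-6}d^2\log^3d$. Here $\gamma>0$ is the gap of an explicit moment operator and $\sigma^2=\tr(H_1^2)/d$.

The proof of the main result has two halves. First, we find a single word with $(1+o(1))d^2$ factors whose small perturbations cover an operator-norm ball of radius $d^{-o(1)}$ (Proposition~\ref{prop:ball}). Repeating this word would be too expensive. Instead we show that every target can be approximated to within that radius by only $o(d^2)$ factors (Proposition~\ref{prop:net}). This is possible because a duration is a continuous parameter and can carry almost $\log d$ useful bits. We extract these bits with free probability and use them to imitate Brownian motion on the group. The argument proves existence and does not supply an efficient algorithm for the durations.

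\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive universal constants whose values may change. Let $d\geq2$ and
\[
 G:=SU(d),\qquad N:=d^2-1,\qquad \ell:=\lceil\log d\rceil,\qquad p:=2\ell .
\]
We use the normalized trace $\tau:=\tr/d$, the inner product $\langle X,Y\rangle:=\tau(X^*Y)$, the norms $\|X\|_q:=\tau(|X|^q)^{1/q}$ and the operator norm $\|X\|$. Then $\|X\|_1\leq\|X\|_2\leq\|X\|_p\leq\|X\|\leq2\|X\|_p$. The space of traceless Hermitian matrices is $\g$.

The inequality $\frac12(\|X+Y\|_p^2+\|X-Y\|_p^2)\leq\|X\|_p^2+(p-1)\|Y\|_p^2$ of Ball, Carlen and Lieb \cite{BCL94} says that $t\mapsto\|X+tY\|_p^2-(p-1)t^2\|Y\|_p^2$ is concave. Hence
\begin{equation}\label{eq:smooth}
 \|X+Y\|_p^2\leq\|X\|_p^2+\operatorname{Re}\langle J(X),Y\rangle+p\|Y\|_p^2 ,
\end{equation}
where $J$ is the gradient of $\|\cdot\|_p^2$. It satisfies $\|J(X)\|_1\leq2\|X\|_p$ and is Hermitian if $X$ is. For martingale differences $Y_t$, iteration gives
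\begin{equation}\label{eq:mart}
 \E\Big\|\sum\nolimits_tY_t\Big\|_p^2\leq p\sum\nolimits_t\E\|Y_t\|_p^2 .
\end{equation}

\paragraph{\bf Geometry of the group}
Let $\mu$ be the Haar probability measure and $\varrho$ the Riemannian distance induced by $\|\cdot\|_2$. We use two kinds of balls,
\[
 B(r):=\{e^{iE}\,|\,E\in\g,\ \|E\|_2\leq r\},\qquad B_\infty(r):=\{e^{iE}\,|\,E\in\g,\ \|E\|\leq r\}.
\]
Both are invariant under inversion and conjugation. The first is the $\varrho$-ball around $\1$, and $B_\infty(2\pi)=G$.

The Ricci curvature of $G$ equals $d^2/2$, which has the following standard consequences \cite{AGZ10,BGL14,Hsu02}. For every $1$-Lipschitz $f:G\to\R$ and $0<r\leq2\pi$,
\begin{equation}\label{eq:conc}
 \mu\Big(\Big|f-\int f\,d\mu\Big|\geq r\Big)\leq2e^{-d^2r^2/4},\qquad \mu(B(r))\geq(r/2\pi)^N .
\end{equation}
Let $\beta_s$ be Brownian motion started at $\1$ and $P_sf(g):=\E f(g\beta_s)$, so that $P_s=e^{s\Delta/2}$. For the same $f$,
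\begin{equation}\label{eq:heat}
 \operatorname{Var}f(g\beta_s)\leq s,\qquad \operatorname{Lip}(P_sf)\leq e^{-d^2s/4},\qquad \E\varrho(\beta_s,\1)^2\leq Ns .
\end{equation}

An element of $G$ close to $\1$ in operator norm need not have a small traceless logarithm. We therefore record a \emph{path criterion}: if a path in $G$ starts at $\1$ and stays within operator-norm distance $r\leq1$ of $\1$, then it ends in $B_\infty(2r)$. Indeed, the trace of the principal logarithm is continuous along the path and lies in $2\pi i\mathbb Z$. In particular, $B_\infty(r)^2\subseteq B_\infty(4r)$ for $r\leq1/2$.\vspace*{5pt}

\paragraph{\bf Words and scramblers}
A \emph{pulse} is a factor $e^{itH_j}$ with $0\leq t\leq4$, a \emph{word} is a product of pulses, and $\cW_n\subseteq G$ is the set of words with at most $n$ pulses. Such a word uses at most $n-1$ switches and time $4n$.

In a word $Z$ we declare some pulses, with durations in $[1,3]$, to be \emph{adjustable}. If the $t$-th of these has Hamiltonian $K$ and the pulses to its left have product $w$, its \emph{tangent vector} is $X_t:=wKw^*$. Changing the adjustable durations by $u_t\in[-1,1]$ turns $Z$ into the word
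\begin{equation}\label{eq:Pi}
 \Pi(u)Z,\qquad\text{where}\quad\Pi(u):=e^{iu_1X_1}e^{iu_2X_2}\cdots e^{iu_nX_n}.
\end{equation}

Let $\Ad U$ be the unitary operator $X\mapsto UXU^*$ on matrices. A \emph{scrambler of length $\Gamma$} is a random $V\in\cW_\Gamma$ with
\begin{equation}\label{eq:scr}
 \Big\|\E(\Ad V)^{\otimes4}-\int(\Ad U)^{\otimes4}d\mu(U)\Big\|\leq d^{-20}.
\end{equation}
This is an approximate unitary $4$-design made of words.

\begin{lemma}\label{lem:scr}
Let $V$ be a scrambler, let $Z\in G$ be fixed, and write $\widehat X:=\Ad(ZV)X$. Let $X,X',Y\in\g$ with $\|X\|,\|X'\|\leq3$, and put $\sigma:=\|X\|_2$.
\begin{enumerate}[(i)]
\item $\|\E\widehat X\|_2\leq d^{-20}\sigma$. The operator $\E|\widehat X\rangle\langle\widehat X|$ on $\g$ differs from $\sigma^2/N$ times the identity by at most $d^{-20}\sigma^2$ in Hilbert--Schmidt norm.
\item $|\langle\widehat X,Y\rangle|\geq\sigma\|Y\|_2/(2d)$ with probability at least $c\sigma^4$.
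\item For every orthogonal projection $Q$ on $\g$,
\[
 \E\big(\langle\widehat X,Q\widehat X'\rangle-\langle X,X'\rangle\rank(Q)/N\big)^2\leq C/d^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The bound \eqref{eq:scr} also holds for $ZV$. All moments used below are matrix elements of $\E(\Ad ZV)^{\otimes4}$, after padding with identity matrices. So we may compute them for a Haar unitary $U$ and add the error from \eqref{eq:scr}.

Schur's lemma gives the Haar moments in (i) and shows that the variable in (iii) is centered. That variable is a $C$-Lipschitz function of $U$, so \eqref{eq:conc} gives (iii). Similarly, $\langle UXU^*,Y\rangle$ is centered and $6\|Y\|_2$-Lipschitz. Thus $\langle\widehat X,Y\rangle$ has fourth moment at most $C\|Y\|_2^4/d^4$, and second moment at least $\sigma^2\|Y\|_2^2/(2d^2)$ by (i). The Paley--Zygmund inequality yields (ii).
\end{proof}

\section{Exact synthesis near a fixed word}\label{sec:local}

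Consider a word with tangent vectors $X_1,\ldots,X_n$, where $1\leq\|X_t\|\leq3$. We want to replace $\Pi(u)$ by its linearization in a regime where $\sum_t|u_t|$ is large. This calls for a norm on $u$ that sees cancellations.

Split $\{1,\ldots,n\}$ into two intervals, split these again, and continue down to singletons. Let $\cI$ be the resulting tree of intervals, including the root, and suppose that each index lies in at most $D$ of them. Define
\[
 A_I(u):=\sum_{t\in I}u_tX_t,\qquad \nu(u)^2:=\sum_{I\in\cI}\|A_I(u)\|_p^2,\qquad h(Y):=\max_{\nu(u)\leq1}\langle A(u),Y\rangle ,
\]
where $A:=A_{\{1,\ldots,n\}}$ and $Y\in\g$. Because of the singletons, $\nu$ is a strictly convex norm and $|u_t|\leq2\nu(u)$. Because of the root, $\|A(u)\|\leq2\nu(u)$, so $h$ is a seminorm with $h(Y)\leq2\|Y\|_1$.

The first step of the next proof is a version of the sewing argument from rough path theory \cite{Lyo98}.

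\begin{lemma}\label{lem:open}
Let $0<\delta\leq D^{-1/2}$ and assume $h(Y)\geq\delta\|Y\|_1$ for all $Y\in\g$. Then every element of $B_\infty(\delta^2/200)$ equals $\Pi(u)$ for some $u$ with $\max_t|u_t|\leq\delta$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:area}
 \|\Pi(u)-\1-iA(u)\|\leq17\nu(u)^2\qquad\text{if}\quad17\nu(u)^2\leq1/D .
\end{equation}
Let $\Pi_I$ be the part of the product \eqref{eq:Pi} with $t\in I$. Put $\alpha_I:=\|A_I(u)\|$ and $r_I:=\|\Pi_I-\1-iA_I(u)\|$. For a singleton, $r_I\leq\alpha_I^2/2$. If $I$ splits into $I'$ and $I''$, then
\[
 \Pi_I-\1=(\Pi_{I'}-\1)+(\Pi_{I''}-\1)+(\Pi_{I'}-\1)(\Pi_{I''}-\1),
\]
and the last term has norm at most $\alpha_{I'}^2+r_{I'}^2+\alpha_{I''}^2+r_{I''}^2$. As long as $r_{I'},r_{I''}\leq1/D$, this gives
\[
 r_I\leq(1+1/D)\big(r_{I'}+\alpha_{I'}^2+r_{I''}+\alpha_{I''}^2\big).
\]
By induction on the height $k\leq D$ of $I$ in the tree,
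\[
 r_I+\alpha_I^2\leq\tfrac32(1+1/D)^k\sum_{I'\in\cI,\ I'\subseteq I}\alpha_{I'}^2\leq6e\,\nu(u)^2\leq1/D ,
\]
which proves \eqref{eq:area}.

Now let $\nu(u)\leq\delta/100$. Then $\|\Pi(su)-\1\|\leq3\nu(u)$ for $s\in[0,1]$. So $\Psi(u):=-i\log\Pi(u)$ lies in $\g$ by the argument for the path criterion, and $\|\Psi(u)-A(u)\|\leq26\nu(u)^2$.

By duality, the assumption on $h$ says that every $E\in\g$ equals $A(u)$ for some $u$ with $\nu(u)\leq\|E\|/\delta$. The solution $u(E)$ of least norm is unique and continuous in $E$, since $\nu$ is strictly convex. For $E_0\in\g$ with $\|E_0\|\leq\delta^2/200$, the continuous map
\[
 E\longmapsto E_0+E-\Psi(u(E))
\]
sends $\{E\in\g\,|\,\|E\|\leq\delta^2/100\}$ into itself. By Brouwer's theorem it has a fixed point, and there $\Pi(u(E))=e^{iE_0}$.
\end{proof}

To verify the hypothesis of Lemma~\ref{lem:open}, we treat one $Y$ at a time, with a failure probability small enough for a union bound.

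\begin{lemma}\label{lem:greedy}
Append to a fixed word $M$ blocks $Ve^{iH_1}$ with independent scramblers $V$, and let the last pulse of each block be adjustable. Fix the tree $\cI$ in advance. Define $h_2$ like $h$, but with $u$ supported on these $M$ pulses. Put $\sigma:=\|H_1\|_2$. For each fixed $Y\in\g$ with $\|Y\|_1=1$,
\[
 h_2(Y)^2\geq\frac cD\min\Big\{1,\frac{\sigma^6M}{d^2\ell}\Big\}
\]
with probability at least $1-e^{-c\sigma^4M}$.
\end{lemma}
\begin{proof}
We increase $\Lambda(u):=\langle A(u),Y\rangle-\nu(u)^2$ one coordinate at a time, from left to right, starting at $u=0$. When coordinate $t$ is reached, let $\Theta_t$ be the traceless part of $\sum_{I\ni t}J(A_I(u))$. It depends only on earlier blocks, and $\|\Theta_t\|_1\leq4\sqrt D\,\nu(u)$ by the Cauchy--Schwarz inequality. By \eqref{eq:smooth}, setting $u_t=v$ increases $\Lambda$ by at least $v\langle X_t,Y-\Theta_t\rangle-9pDv^2$. We choose the $v$ that maximizes this bound and gain at least
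\begin{equation}\label{eq:gain}
 \langle X_t,Y-\Theta_t\rangle^2/(36pD).
\end{equation}
Throughout the process $0\leq\Lambda(u)\leq h_2(Y)\nu(u)-\nu(u)^2$. Hence $\nu(u)\leq h_2(Y)$ and $\Lambda(u)\leq h_2(Y)^2/4$.

Call $t$ successful if $|\langle X_t,Y-\Theta_t\rangle|\geq\sigma\|Y-\Theta_t\|_2/(2d)$. Given the earlier blocks, this has probability at least $c\sigma^4$ by Lemma~\ref{lem:scr}(ii). Comparison with a binomial variable shows that there are at least $c\sigma^4M$ successes, except with probability $e^{-c\sigma^4M}$. Assume that this event occurs. If $h_2(Y)\geq1/(8\sqrt D)$, we are done. Otherwise $\|Y-\Theta_t\|_2\geq\|Y-\Theta_t\|_1\geq1/2$ for all $t$, and summing \eqref{eq:gain} gives $h_2(Y)^2/4\geq c\sigma^6M/(d^2pD)$.
\end{proof}

These two lemmas already give a bound for every universal pair. Define
\begin{equation}\label{eq:gamma}
 \gamma:=1-\Big\|\frac12\sum_{j=1}^2\int_0^1(\Ad e^{itH_j})^{\otimes4}\,dt-\int(\Ad U)^{\otimes4}d\mu(U)\Big\| .
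\end{equation}

\begin{theorem}\label{thm:general}
Let $H_1,H_2\in\g$ have operator norm one, and assume that $iH_1,iH_2$ generate $\mathfrak{su}(d)$. Put $\sigma:=\|H_1\|_2\geq d^{-1/2}$. Then $\gamma>0$, and every $W\in SU(d)$ has a representation \eqref{eq:word} with
\[
 n,\,T\leq C\gamma^{-1}\sigma^{-6}d^2\log^3d .
\]
\end{theorem}
\begin{proof}
The second integral in \eqref{eq:gamma} is the projection onto the $G$-invariant vectors. If the first average preserves the norm of a vector, then by strict convexity that vector is fixed by all $e^{itH_j}$, and hence by $G$. So $\gamma>0$. A product of $\Gamma=\lceil20\log d/\gamma\rceil$ independent pulses, distributed as in \eqref{eq:gamma}, is a scrambler.

Apply Lemma~\ref{lem:greedy} to the empty word with $M=\lceil C_1\sigma^{-6}d^2\ell\rceil$ and a balanced tree, so that $h=h_2$ and $D\leq C\log(C_1d)$. Each fixed $Y$ with $\|Y\|_1=1$ satisfies $h(Y)\geq2\delta$, where $\delta:=c/\sqrt D$, except with probability $e^{-cC_1d^2\ell}$. The unit sphere of $\|\cdot\|_1$ has a $(\delta/2)$-net with at most $(6/\delta)^N$ points. For a large constant $C_1$, some realization $Z$ is good for the whole net. It satisfies $h\geq\delta\|\cdot\|_1$, so Lemma~\ref{lem:open} gives $B_\infty(c/\ell)Z\subseteq\cW_{M(\Gamma+1)}$.

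Finally, take $m=\lceil C\ell\rceil$ and write $WZ^{-m}=e^{iE}$ with $E\in\g$ and $\|E\|\leq2\pi$. Then $W=\prod_{j=0}^{m-1}(Z^{-j}e^{iE/m}Z^j)Z$ lies in $\cW_{mM(\Gamma+1)}$.
\end{proof}

\section{Typical pairs}\label{sec:typical}

From now on $d$ is sufficiently large. Let $\widetilde H_1,\widetilde H_2$ be independent GUE matrices whose entries have variance $1/d$, and let $H_j:=\widetilde H_j-\tau(\widetilde H_j)\1$. \emph{With high probability} means with probability tending to one as $d\to\infty$. This section establishes the properties of the pair that we need. They are collected in Proposition~\ref{prop:typical}.

\begin{lemma}\label{lem:GUEscr}
With high probability, there is a scrambler of length $C\ell$.
\end{lemma}
\begin{proof}
Let $U_1,U_2$ be independent Haar elements of $U(d)$. Consider $\1+(\Ad U_1)^{\otimes4}+(\Ad U_2)^{\otimes4}$ on the orthogonal complement of the invariant vectors. By \cite[Thm.~2]{BC24}, its norm converges almost surely to the norm of the corresponding sum in the regular representation of the free group. The latter equals $2\sqrt2$ \cite{AO76}.

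As $t\to\infty$, the image of the semicircle law under $x\mapsto e^{itx}$ tends to the uniform law on the circle. Fix a large constant $t$. With high probability, the eigenvalues of $e^{it\widetilde H_j}$ and those of an independent Haar unitary, both sorted by argument, then differ by at most $10^{-3}$. The eigenbasis of $\widetilde H_j$ is Haar distributed and independent of the spectrum. Using it for $U_j$ as well gives a coupling with $\|e^{it\widetilde H_j}-U_j\|\leq10^{-3}$ with high probability.

For $V$ uniform on $\{\1,e^{itH_1},e^{itH_2}\}$, the left-hand side of \eqref{eq:scr} is therefore at most $(2\sqrt2+0.016)/3+o(1)<0.95$. A product of $C\ell$ independent copies is a scrambler.
\end{proof}

Let $a_1,a_2$ be free standard semicircular elements of a $C^*$-algebra with a faithful trace, also denoted $\tau$. They describe the limit of $\widetilde H_1,\widetilde H_2$ as $d\to\infty$ \cite[Ch.~5]{AGZ10}. Words and tangent vectors can be evaluated at $(a_1,a_2)$ as well as at $(H_1,H_2)$. We have to compare the two for words of growing length. Estimates of this kind are obtained by interpolation in \cite{CGP22}, and we prove the version that we use.

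\begin{lemma}\label{lem:free}
Fix at most $\exp(d^{1/10})$ expressions $wKw^*$, where $K$ is one of the two Hamiltonians and $w$ is a word of total duration at most $d^{1/10}$. With high probability, all entries of their Gram matrix at $(H_1,H_2)$ are within $d^{-1/7}$ of the entries at $(a_1,a_2)$.
\end{lemma}
\begin{proof}
Let $w$ be a product of exponentials with real times whose moduli sum to at most $L$. Write $m_d:=\E\tau(w(\widetilde H_1,\widetilde H_2))$. We claim that $|m_{2d}-m_d|\leq CL^4/d^2$.

On $\C^d\oplus\C^d$, evaluate $w$ at $\sqrt s\,\widetilde H_j^{(2d)}+\sqrt{1-s}\,(\widetilde H_j\oplus\widetilde H_j')$, where all six GUE matrices are independent. The expected normalized trace is $m_d$ at $s=0$ and $m_{2d}$ at $s=1$. Let $\tau_1,\tau_2$ be the normalized traces of the two diagonal blocks. By Gaussian integration by parts and Duhamel's formula, the derivative in $s$ is an integral over pairs of positions in $w$, against a signed measure of total variation at most $L^2$. If the two positions cut the cyclic word into $w'$ and $w''$, the integrand is
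\[
 \E\Big[\tau(w')\tau(w'')-\frac12\sum_{k=1}^2\tau_k(w')\tau_k(w'')\Big]=-\frac14\,\E\big[(\tau_1-\tau_2)(w')\,(\tau_1-\tau_2)(w'')\big].
\]
Both factors on the right have mean zero, by the symmetry between the blocks. They are $CL$-Lipschitz in the matrices for $\|\cdot\|_2$, and in this norm the Gaussian covariance is at most $d^{-2}$. So both have variance at most $CL^2/d^2$, and the claim follows.

Summing over $d,2d,4d,\ldots$ gives $|m_d-\tau(w(a_1,a_2))|\leq CL^4/d^2$. For $L\leq5d^{1/10}$, Gaussian concentration then shows that $\tau(w(\widetilde H_1,\widetilde H_2))$ is within $d^{-1/2}$ of its free value, except with probability $4\exp(-cd^{4/5})$. This permits a union bound over $4\exp(2d^{1/10})$ words.

A Gram entry contains two factors $K$ that are not exponentials. Replace each by $(e^{i\delta K}-\1)/(i\delta)$ with $\delta=d^{-1/6}$. Since $\|\widetilde H_j\|\leq3$ with high probability, the total error is at most $C\delta+C\delta^{-2}d^{-1/2}\leq Cd^{-1/6}$. Passing from $\widetilde H_j$ to $H_j$ subtracts a product $\tau(\widetilde H_i)\tau(\widetilde H_j)$, which has modulus at most $1/d$ with high probability.
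\end{proof}

Until Proposition~\ref{prop:typical} we work with $(a_1,a_2)$. We have $\tau(e^{ita_j})=\varphi(t):=J_1(2t)/t$, where $J_1$ is the Bessel function. Let $\lambda_1=1.91\ldots$ and $\lambda_2=3.50\ldots$ be the first two positive zeros of $\varphi$, and let $\kappa:=\sup_{|t|\geq1}|\varphi(t)|<1$.

Let $\cA_j$ be the unital $C^*$-algebra generated by $a_j$. A \emph{reduced product} is a non-empty product of trace-zero elements taken alternately from $\cA_1$ and $\cA_2$. Freeness means that reduced products have trace zero. Let $\cE_{ij}$ be the span of those that begin in $\cA_i$ and end in $\cA_j$. Then $\cE_{ij}^*=\cE_{ji}$, and $\cE_{ij}\cE_{kl}\subseteq\cE_{il}$ if $j\neq k$.

Consider an alternating word $g_1g_2\cdots$ with $g_t=e^{i\lambda_1K_t}$. Its tangent vectors have $\|X_t\|_2=1$. They are orthogonal, because for $i<j$
\begin{equation}\label{eq:orth}
 \langle X_i,X_j\rangle=\tau\big(K_i\,g_{i+1}\cdots g_{j-1}\,K_j\,g_{j-1}^*\cdots g_{i+1}^*\big)=0 .
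\end{equation}
So small changes of the durations are distinguishable. To make this effect multiply over many short words, we separate them by a word that blocks cancellations, as in ping-pong arguments for free products \cite{Avi82}.

\begin{lemma}\label{lem:sep}
There is a word $s\in\cE_{12}$ with at most $C\ell\log\ell$ pulses and the following property. For every product $x$ of at most $2\ell$ unitaries from $\cA_1\cup\cA_2$, the element $sxs$ is within norm distance $1/d$ of $\cE_{12}$, and $s^*xs$ is within norm distance $1/d$ of $\tau(x)\1+\cE_{22}$.
\end{lemma}
\begin{proof}
Choose a multiple $m$ of $8$ with $8\ell\log\ell\leq m\leq C\ell\log\ell$ and $(4\ell)^{2\ell}\kappa^{m/8}\leq1/(2d)$. Let $s=s_1\cdots s_m$ be an alternating word that begins in $\cA_1$ and has durations $\zeta_1,\ldots,\zeta_m\in\{\lambda_1,\lambda_2\}$. We require that
\begin{equation}\label{eq:shift}
 \#\{1\leq k\leq m/2\,|\,\zeta_{i+k}\neq\zeta_{j+k}\}\geq m/8\qquad\text{for all }0\leq i<j\leq2\ell .
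\end{equation}
For uniformly random durations and fixed $i<j$, the $m/2$ events counted here are independent and have probability $1/2$. So each condition fails with probability at most $e^{-m/16}$, and a suitable choice exists.

Let $s'=s_1'\cdots s_m'$ stand for $s$ or $s^*$, and let $\cE$ be $\cE_{12}$ or $\cE_{22}$, respectively. Put $w_{ij}:=s_1'\cdots s_{m-i}'\,s_{j+1}\cdots s_m$. For unitaries $x_k\in\cA_1\cup\cA_2$ and $i+r,j+r\leq2\ell$, we claim that
\begin{equation}\label{eq:sandwich}
 s_1'\cdots s_{m-i}'\;x_1\cdots x_r\;s_{j+1}\cdots s_m
\end{equation}
is, modulo $\cE$, a linear combination of the $w_{i'j'}$ with $i'\leq i+r$ and $j'\leq j+r$, with coefficients whose moduli sum to at most $(2r)^r$. For $r=0$ this is trivial, with $0^0=1$.

For $r\geq1$, merge neighboring $x_k$ from the same algebra. Then absorb $s_{m-i}'$ and $s_{j+1}$ into the adjacent $x_k$ if the algebras agree. This raises $i$ and $j$ by at most one and makes the whole product alternating. Replacing every $x_k$ by $x_k-\tau(x_k)$ now gives an element of $\cE$. Expanding that element expresses \eqref{eq:sandwich}, modulo $\cE$, through the products in which a non-empty set of the $x_k$ is deleted. All coefficients have modulus at most one. Since $\sum_{k\geq1}\binom rk(2r)^{r-k}\leq(2r)^r$, the claim follows by induction.

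It remains to treat $w_{ij}$ for $i,j\leq2\ell$. If $s_{m-i}'$ and $s_{j+1}$ lie in different algebras, then $w_{ij}\in\cE$. Otherwise $w_{ij}\equiv\tau(s_{m-i}'s_{j+1})\,w_{i+1,j+1}$ modulo $\cE$. Iterating $m/2$ times shows that $w_{ij}$ is congruent to a unitary times a product of $m/2$ scalars.

For $s'=s$, every scalar is $\varphi$ evaluated at a sum of two durations, so it has modulus at most $\kappa$. This proves the first assertion. For $s'=s^*$, the scalars are $\varphi(\zeta_{j+k}-\zeta_{i+k})$. If $i\neq j$, their product has modulus at most $\kappa^{m/8}$ by \eqref{eq:shift}, whereas $w_{ii}=\1$. So $s^*xs$ is within $1/(2d)$ of $\alpha\1+\cE_{22}$ for some $\alpha\in\C$. Taking traces gives $|\alpha-\tau(x)|\leq1/(2d)$.
\end{proof}

Set
\[
 r:=\lceil d^{1/100}\rceil,\qquad b:=r\ell^2/1000,\qquad\text{so that}\quad d^{1/100}\leq b\leq d^{1/90}.
\]

\begin{lemma}\label{lem:code}
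There are $\lceil e^{2b}\rceil$ words $F_v$, each with at most $Cb\log\ell/\ell$ pulses, such that $|\langle F_va_1F_v^*,F_{v'}a_1F_{v'}^*\rangle|\leq Cr/d$ for $v\neq v'$.
\end{lemma}
\begin{proof}
For $v\in[0,\ell^{-2}]^\ell$, let $y_v$ be the alternating word with durations $\lambda_1+v_1,\ldots,\lambda_1+v_\ell$. Put $\delta:=v'-v$, and write $|\delta|$ for its Euclidean norm. By \eqref{eq:Pi}, $y_{v'}=\Pi(\delta)y_v$. The tangent vectors of $y_v$ are within $C/\ell$ of the tangent vectors $X_t$ of $y_0$, and $\sum_t|\delta_t|\leq\min\{1/\ell,\sqrt\ell\,|\delta|\}$. Hence
\[
 \Big\|\Pi(\delta)-\1-i\sum\nolimits_t\delta_tX_t\Big\|\leq C|\delta|/\sqrt\ell .
\]
The $X_t$ have trace zero and are orthonormal by \eqref{eq:orth}. Therefore
\begin{equation}\label{eq:overlap}
 1-|\tau(y_v^*y_{v'})|^2=\|\Pi(\delta)-\tau(\Pi(\delta))\|_2^2\geq|v-v'|^2/2 .
\end{equation}

For $v=(v^1,\ldots,v^r)\in[0,\ell^{-2}]^{r\ell}$, define $F_v:=y_{v^1}s^2\,y_{v^2}s^2\cdots y_{v^r}s^2$, with $s$ from Lemma~\ref{lem:sep}. This word has at most $Cr\ell\log\ell\leq Cb\log\ell/\ell$ pulses. Given $v$ and $v'$, abbreviate $y_j:=y_{v^j}$ and $y_j':=y_{v'^j}$. Put $R_0:=\1$ and $R_j:=(y_js^2)^*R_{j-1}(y_j's^2)$, so that $R_r=F_v^*F_{v'}$. We claim that there are $\xi_j\in\cE_{22}$ with
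\[
 \|R_j-c_j\1-s^*\xi_js\|\leq10j/d,\qquad c_j:=\prod\nolimits_{k\leq j}\tau(y_k^*y_k').
\]
This holds for $j=0$. If it holds for $j-1$, then $\|\xi_{j-1}\|\leq3$, and
\begin{multline*}
 (y_js^2)^*\big(c_{j-1}\1+s^*\xi_{j-1}s\big)(y_j's^2)\\
 =s^*\Big[c_{j-1}\,s^*y_j^*y_j's+(sy_js)^*\,\xi_{j-1}\,(sy_j's)\Big]s .
\end{multline*}
By Lemma~\ref{lem:sep} and $\cE_{21}\cE_{22}\cE_{12}\subseteq\cE_{22}$, the bracket is within $10/d$ of $c_j\1+\cE_{22}$. This proves the claim.

Now $\xi:=s^*\xi_rs$ lies in $\cE_{22}$, so $a_1\xi a_1$, $a_1\xi^*a_1$ and $a_1\xi a_1\xi^*$ have trace zero. Together with \eqref{eq:overlap}, this gives
\[
 \langle F_va_1F_v^*,F_{v'}a_1F_{v'}^*\rangle=\tau(a_1R_ra_1R_r^*)=|c_r|^2+O(r/d),\qquad|c_r|^2\leq e^{-|v-v'|^2/2}.
\]
So any $\sqrt{2\ell}$-separated set of parameters $v$ will do. A ball of this radius in $\R^{r\ell}$ has volume at most $(4\pi e/r)^{r\ell/2}$. A maximal separated subset of the cube thus has at least $(r/(4\pi e\ell^4))^{r\ell/2}\geq e^{2b}$ points.
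\end{proof}

\begin{proposition}\label{prop:typical}
With high probability, the pair $(H_1,H_2)$ has the following properties.
\begin{enumerate}[(a)]
\item $1\leq\|H_j\|\leq3$ and $\big|\|H_j\|_2^2-1\big|\leq d^{-1/7}$.
\item There is a scrambler of length $C\ell$.
\item The $2\ell^2$ tangent vectors of $(e^{i\lambda_1H_1}e^{i\lambda_1H_2})^{\ell^2}$ have a Gram matrix whose eigenvalues are at least $3/4$.
\item The words of Lemma~\ref{lem:code} give $\lceil e^{2b}\rceil$ unit vectors $F_vH_1F_v^*/\|H_1\|_2$ whose mutual inner products have modulus at most $3d^{-1/7}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The norms $\|H_j\|$ converge to $2$ in probability \cite{AGZ10}, and (b) is Lemma~\ref{lem:GUEscr}. The rest follows from \eqref{eq:orth} and Lemma~\ref{lem:code} by means of Lemma~\ref{lem:free}.
\end{proof}

\section{Synthesis at the dimension count}\label{sec:main}

In this section we fix a pair with properties (a)--(d) and write $\sigma:=\|H_1\|_2$. All remaining randomness is our own choice. Put
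\[
 \theta:=\exp\big(-(\log d)^{1/3}\big),\qquad \omega:=\frac{\log\log d}{(\log d)^{1/3}} .
\]
Note that $\theta$ is eventually smaller than any negative power of $\ell$.

We begin with the ball. A long first part of the word spans almost all directions. The matrices $Y$ on which it fails form a set of small metric entropy, and a short random second part handles these. This use of a small exceptional set is modeled on proofs of Kashin's splitting theorem \cite{Kas77}.

\begin{proposition}\label{prop:ball}
There is a word $Z$ with at most $(1+C\omega)d^2$ pulses, all but at most $C\omega d^2$ of duration $\lambda_1$, such that every element of $B_\infty(\theta^5)$ equals $\Pi(u)$ for some $u$ with $\max_t|u_t|\leq\theta^2$.
\end{proposition}
\begin{proof}
\emph{The first part.} We append blocks $V(e^{i\lambda_1H_1}e^{i\lambda_1H_2})^{\ell^2}$, where $V$ is a chosen value of the scrambler and the other $k:=2\ell^2$ pulses are adjustable. At each stage, let $n_1$ be the number of tangent vectors and $S:=\sum_{t\leq n_1}|X_t\rangle\langle X_t|$. Let $Q$ be the spectral projection of $S$ for the interval $[0,\theta]$. We stop as soon as $\rank Q\leq N/\ell^4$.

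Suppose that we have not stopped. By Lemma~\ref{lem:scr}(iii), we can choose $V$ such that the $k\times k$ matrix $(\langle X_t,QX_{t'}\rangle)$ of the new tangent vectors is within $Ck/d$ of $\rank(Q)/N$ times their Gram matrix. By (c), its eigenvalues are then at least $1/(2\ell^4)$. Since $(\theta+S)^{-1}\geq Q/(2\theta)$, the new block multiplies $\det(\theta+S)$ by
\[
 \det\big(\delta_{tt'}+\langle X_t,(\theta+S)^{-1}X_{t'}\rangle\big)\geq(4\ell^4\theta)^{-k}.
\]
As long as $n_1\leq2N$, we have $\tr S\leq4N$. The inequality of arithmetic and geometric means then gives
\[
 (4\ell^4\theta)^{-n_1}\leq\det(1+S/\theta)\leq(5/\theta)^N,
\]
and hence $n_1\leq(1+C\omega)N$. Since $n_1$ grows in steps of $k$, the process stops within this bound. The scramblers contribute only $C\ell n_1/k\leq CN/\ell$ further pulses.

\emph{The second part.} Append $M:=\lceil N/\ell^2\rceil$ random blocks as in Lemma~\ref{lem:greedy}. They cost at most $CN/\ell$ pulses. Take a balanced tree, so that $D\leq C\ell$. Define $h_1$ like $h$, but with $u$ supported on the first part, and put
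\[
 \cY:=\{Y\in\g\,|\,\|Y\|_1=1,\ h_1(Y)\leq\theta^2\}.
\]
This set does not depend on the random blocks. For a standard Gaussian vector $z\in\R^{n_1}$, \eqref{eq:mart} gives $\E\nu(z)^2\leq9pDn_1$. Thus, if $\cY$ is non-empty,
\[
 \E\sup_{Y\in\cY}\sum_{t\leq n_1}z_t\langle X_t,Y\rangle\leq\theta^2\,\E\nu(z)\leq C\theta^2\ell\sqrt N .
\]
Sudakov's inequality \cite{Ver18} states that a set of Gaussian width $w$ is covered by $\exp(Cw^2/\theta^2)$ Euclidean balls of radius $\theta$. So $\cY$ splits into at most $\exp(C\theta^2\ell^2N)$ cells in which $\langle Y-Y',S(Y-Y')\rangle\leq4\theta^2$. Within a cell, $\|(1-Q)(Y-Y')\|_2\leq2\sqrt\theta$.

The set $Q\cY$ lies in a ball of radius $\sqrt d$ and dimension at most $N/\ell^4$. It is covered by $(3\sqrt{d/\theta})^{N/\ell^4}$ balls of radius $\sqrt\theta$. Altogether, $\cY$ contains a $4\sqrt\theta$-net for $\|\cdot\|_2$ with at most $\exp(CN/\ell^3)$ points.

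By Lemma~\ref{lem:greedy}, each point of the net satisfies $h_2(Y)\geq c/\ell^2$, except with probability $\exp(-cN/\ell^2)$. Fix a realization for which all of them do. Then $h_2\geq c/\ell^2-8\sqrt\theta\geq\theta^2$ on $\cY$. It follows that $h\geq\max\{h_1,h_2\}\geq\theta^2\|\cdot\|_1$ on all of $\g$, and Lemma~\ref{lem:open} applies with $\delta=\theta^2$.
\end{proof}

We turn to the approximation step. It is first carried out for quotients of two words, by a replacement argument in the manner of Lindeberg's proof of the central limit theorem. In each step, one adjustable pulse takes the place of a piece of Brownian motion. Property (d) allows its amplitude to be $\sqrt b$ times the standard deviation of the remaining Brownian motion in a single direction. This is the source of the saving.

\begin{lemma}\label{lem:lindeberg}
Let $d^{-1/40}\leq\eta\leq1/\log d$. There is an $n_0\leq Cd^2\log(1/\eta)\log\ell/\ell$ with
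\[
 \int\varrho\big(g,\cW_{n_0}\cW_{n_0}^{-1}\big)\,d\mu(g)\leq2\eta .
\]
\end{lemma}
\begin{proof}
\emph{Overlaps.} Let $\xi:=\Ad(ZVF_v)H_1/\sigma$, where $Z\in G$ is fixed, $V$ is a scrambler and $v$ is an independent uniform index from (d). Let $\xi'$ be an independent copy and $q:=\langle\xi,\xi'\rangle$. Lemma~\ref{lem:scr}(i) gives $\E q^2\leq2/N$.

Put $x:=d^{-1/15}$ and condition on $V$ and $\xi'$. Suppose that $k$ of the indices $v$ give $|q|>x$. Adding the corresponding vectors with suitable signs and using (d), we get $k^2x^2\leq k+3k^2d^{-1/7}$. So $k\leq d$, and $|q|>x$ has probability at most $de^{-2b}$. Since $bx\leq d^{-1/18}$,
\begin{equation}\label{eq:tail}
 \E\sum_{j\geq3}\frac{|bq|^j}{j!}\leq b^3xe^{bx}\,\E q^2+de^{-b}\leq Cb^2d^{-2-1/18}.
\end{equation}

\emph{One step.} We show that for every $1$-Lipschitz $f$, all $g\in G$ and all $s>0$,
\begin{equation}\label{eq:step}
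 \big|\E_\xi P_sf\big(ge^{i\sqrt{bs}\,\xi}\big)-P_{s(1+b/N)}f(g)\big|\leq C\sqrt s\,b\,d^{-1-1/36}.
\end{equation}
Let $\beta$ solve the Stratonovich equation $d\beta=\beta\circ i\,dw$, with $w$ a standard Brownian motion in $\g$, and put $z:=w_s/\sqrt s$. Fix a unit vector $\xi\in\g$ and $u\in\R$. The process $\beta_te^{iu\xi t/s}$ solves the same equation with driving path $\tilde w_t+u\xi t/s$. Here $d\tilde w=\Ad(e^{-iu\xi t/s})\,dw$ defines another standard Brownian motion. The law of $\beta_s$ is invariant under conjugation, so the Cameron--Martin formula gives
\begin{equation}\label{eq:CM}
 P_sf(ge^{iu\xi})=\E f(g\beta_se^{iu\xi})=\E\Big[f(g\beta_s)\exp\Big(\frac{u\langle\xi,z\rangle}{\sqrt s}-\frac{u^2}{2s}\Big)\Big].
\end{equation}
Differentiating twice in $u$ and summing over an orthonormal basis yields
\begin{equation}\label{eq:Laplace}
 \Delta P_sf(g)=s^{-1}\,\E\big[f(g\beta_s)\,(\|z\|_2^2-N)\big].
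\end{equation}

Now take $u=\sqrt{bs}$ and average the exponential in \eqref{eq:CM} over the random $\xi$. In terms of the monic Hermite polynomials $\mathrm{He}_j$, the result is $1+\sum_{j\geq1}L_j$ with
\[
 L_j:=\frac{b^{j/2}}{j!}\,\E_\xi\,\mathrm{He}_j(\langle\xi,z\rangle).
\]
The $L_j$ are centered and orthogonal, and $\E L_j^2=b^j\,\E q^j/j!$. By Lemma~\ref{lem:scr}(i), both $L_1$ and $L_2-\frac b{2N}(\|z\|_2^2-N)$ have $L^2$-norm at most $bd^{-20}$. The sum of the other $L_j$ is bounded by \eqref{eq:tail}. We pair these centered errors with $f(g\beta_s)$, whose variance is at most $s$. With \eqref{eq:Laplace}, this gives
\[
 \Big|\E_\xi P_sf\big(ge^{i\sqrt{bs}\,\xi}\big)-P_sf(g)-\frac{bs}{2N}\Delta P_sf(g)\Big|\leq C\sqrt s\,b\,d^{-1-1/36}.
\]
Formula \eqref{eq:Laplace} holds for any bounded function $F$ and shows $\|\Delta P_sF\|_\infty\leq\sqrt{2N}\|F\|_\infty/s$. For $f$ it also shows $\|\Delta P_sf\|_\infty\leq\sqrt{2N/s}$. Writing $\Delta^2P_s=(\Delta P_{s/2})^2$, we obtain $\|\Delta^2P_sf\|_\infty\leq6Ns^{-3/2}$. By Taylor's formula, $P_sf+\frac{bs}{2N}\Delta P_sf$ is within $\sqrt s\,b^2/N$ of $P_{s(1+b/N)}f$. This proves \eqref{eq:step}.

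\emph{Iteration.} Put $s_j:=(1+b/N)^j\eta^2/N$, and let $n$ be the first index with $s_n\geq4\ell/d^2$. Then
\[
 n\leq C\frac Nb\log(1/\eta),\qquad\sum_{j<n}\sqrt{s_j}\leq C\frac Nb\frac{\sqrt\ell}d .
\]
Consider the word made of $n$ independent blocks $VF_ve^{iH_1}$, with the last pulse of each block adjustable. It has at most $n_0:=\lceil Cnb\log\ell/\ell\rceil$ pulses. Set $u_j:=\sqrt{bs_{n-j}}/\sigma\leq1$, and let $\Pi_j$ be the product of the first $j$ factors of $\Pi(u)$. By \eqref{eq:Pi}, the function $f:=\varrho(\cdot,\cW_{n_0}\cW_{n_0}^{-1})$ vanishes at $\Pi_n$. So $P_{s_0}f(\Pi_n)\leq\sqrt{Ns_0}=\eta$ by \eqref{eq:heat}.

Given the earlier blocks, $X_j/\sigma$ is a random vector $\xi$ of the form considered above. Hence \eqref{eq:step} compares $\E P_{s_{n-j}}f(\Pi_j)$ with $\E P_{s_{n-j+1}}f(\Pi_{j-1})$. Summing over $j$ gives
\[
 P_{s_n}f(\1)\leq\eta+C\sqrt\ell\,d^{-1/36}.
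\]
By \eqref{eq:heat}, the left-hand side is within $2\pi/d$ of $\int f\,d\mu$. The two error terms together are at most $\eta$.
\end{proof}

Lemma~\ref{lem:lindeberg} uses an inverse, and it controls only an average error in $\|\cdot\|_2$. We remove the inverse by the argument behind Ruzsa's triangle inequality (see \cite{Tao08}). We then pass to the operator norm by a random product formula, as in \cite{Cam19,CHKT21}.

\begin{proposition}\label{prop:net}
Let $d^{-1/200}\leq\epsilon\leq1/\log d$. Then $G=\cW_nB_\infty(\epsilon)$ for some
\[
 n\leq Cd^2\log^2(1/\epsilon)\,\frac{\log\log d}{\log d}.
\]
\end{proposition}
\begin{proof}
\emph{Removing the inverse.} Take $\eta:=\epsilon^5$ and $n_0$ from Lemma~\ref{lem:lindeberg}. Define compact sets $\cB_0:=B(\eta)$ and $\cB_{j+1}:=B(4\eta)\cW_{n_0}\cB_j$. By Markov's inequality, the elements of the form $g=g_0ww'^{-1}$, with $g_0\in B(4\eta)$ and $w,w'\in\cW_{n_0}$, have measure at least $1/2$. For such a $g$, both $w'\cB_j$ and $gw'\cB_j$ are contained in $\cB_{j+1}$. Therefore
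\[
 \mu(\cB_{j+1})^2=\int\mu\big(\cB_{j+1}\cap g^{-1}\cB_{j+1}\big)\,d\mu(g)\geq\tfrac12\,\mu(\cB_j).
\]
In other words, $2\mu(\cB_{j+1})\geq\sqrt{2\mu(\cB_j)}$. For $m:=\lceil5\log(1/\eta)\rceil$, the volume bound in \eqref{eq:conc} gives
\[
 2\mu(\cB_m)\geq(\eta/2\pi)^{N2^{-m}}\geq e^{-\eta^2d^2}.
\]
On $\cB_m$, the function $\varrho(\cdot,\cW_{mn_0})$ is at most $(4m+1)\eta$. By \eqref{eq:conc}, it falls $3\eta$ or more below its mean only on a set of measure at most $2e^{-9\eta^2d^2/4}<\mu(\cB_m)$. So its mean is at most $5m\eta$. With $\eta':=50m\eta$, we obtain
\begin{equation}\label{eq:HSnet}
 \mu\big(\cW_{mn_0}B(\eta')\big)\geq0.9,\qquad\text{where}\quad\ell^2\eta'\leq C\epsilon^2 .
\end{equation}

\emph{Passing to the operator norm.} Let $Z$ consist of $M:=\lceil N/\ell^2\rceil$ independent blocks $Ve^{iH_1}$, with the last pulse of each block adjustable. It has at most $CN/\ell$ pulses. Given $E\in\g$ with $\|E\|_2\leq\eta'$, set
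\[
 u_t:=\frac N{M\sigma^2}\langle X_t,E\rangle,\qquad\text{so that}\quad|u_t|\leq2\ell^2\eta'\leq1 .
\]
Write $\E_t$ for the expectation given the blocks before the $t$-th. Lemma~\ref{lem:scr}(i) yields
\[
 \|\E_t[u_tX_t]-E/M\|\leq d^{-10}\eta',\qquad\E_tu_t^2\leq C\ell^2\eta'^2/M .
\]
The partial products $\Pi_j$ of $\Pi(u)$ satisfy
\[
 \Pi_je^{-ijE/M}-\1=\sum_{t\leq j}\Pi_{t-1}\big(e^{iu_tX_t}-e^{iE/M}\big)e^{-itE/M}.
\]
The bracket differs from $i(u_tX_t-\E_t[u_tX_t])$ by at most $Cu_t^2+d\eta'^2/M^2+d^{-10}\eta'$ in norm. After this replacement, the sum is a martingale. By \eqref{eq:mart} and Doob's maximal inequality,
\[
 \E\max_{j\leq M}\big\|\Pi_je^{-ijE/M}-\1\big\|\leq C\ell^2\eta' .
\]
Consecutive points $\Pi_je^{-ijE/M}$ are joined by paths in $G$ of operator-norm length at most $3|u_j|+\|E\|/M\leq C\ell^2\eta'$. Markov's inequality and the path criterion now show that $\Pi(u)e^{-iE}\in B_\infty(\epsilon/4)$ with probability at least $0.9$.

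\emph{From most targets to all.} Let $U$ be Haar distributed and independent of $Z$. By \eqref{eq:HSnet} and the previous step, with probability at least $0.81$ we have $U=we^{iE}$ with $w\in\cW_{mn_0}$, and
\[
 UZ\in w\,B_\infty(\epsilon/4)\,\Pi(u)Z\subseteq\cB:=\cW_{n'}B_\infty(\epsilon/4),\qquad n':=mn_0+\lceil CN/\ell\rceil .
\]
Since $UZ$ is Haar distributed, $\mu(\cB)>1/2$. So $\cB$ meets $W\cB^{-1}$ for every $W\in G$. This means that $G=\cB^2\subseteq\cW_{2n'}B_\infty(\epsilon)$.
\end{proof}

Combining the two propositions gives the main result.

\begin{theorem}\label{thm:main}
Let $H_1,H_2$ be the traceless parts of two independent $d\times d$ GUE matrices whose entries have variance $1/d$. With probability tending to one as $d\to\infty$, every $W\in SU(d)$ has a representation \eqref{eq:word} with
\[
 n\leq\Big(1+C\,\frac{\log\log d}{(\log d)^{1/3}}\Big)d^2\qquad\text{and}\qquad t_1+\cdots+t_n\leq2d^2 .
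\]
\end{theorem}
\emph{Remarks:} For the GUE matrices themselves, the theorem gives every element of $U(d)$ up to a global phase. The matrices $H_\pm:=(H_1\pm H_2)/2$ are again independent, rescaled traceless GUE matrices. So the theorem also bounds the control time of the system $H_++f(t)H_-$, which has a drift and a single control with $|f|\leq1$.
\begin{proof}
By Proposition~\ref{prop:typical}, we may assume (a)--(d). Take $Z$ from Proposition~\ref{prop:ball}. Proposition~\ref{prop:net} with $\epsilon=\theta^5$ gives $WZ^{-1}=wg$, where $g\in B_\infty(\theta^5)$ and $w$ has at most $C\omega d^2$ pulses. By Proposition~\ref{prop:ball}, $g=\Pi(u)$ with $\max_t|u_t|\leq\theta^2$. Hence $W=w\,\Pi(u)Z$ is a word with at most $(1+C\omega)d^2$ pulses. All but $C\omega d^2$ of them last at most $\lambda_1+\theta^2$, and the others last at most $4$. The total time is at most $(\lambda_1+o(1))d^2\leq2d^2$.
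\end{proof}

\section{Lower bounds on switches and time}\label{sec:lower}

We finally compare Theorem~\ref{thm:main} with what any pair can achieve. The arguments are counting arguments of the kind used in \cite{PQSV11,LM14}. A truncated Dyson series serves a similar purpose in \cite{LZ26}. By merging factors, we may assume that the $K_j$ in \eqref{eq:word} alternate.

\begin{theorem}\label{thm:lower}
Let $d$ be sufficiently large, and let $H_1,H_2\in\g$ have norm at most $3$. Consider the products \eqref{eq:word} with at most $n$ factors and total time at most $T$.
\begin{enumerate}[(i)]
\item If they exhaust $SU(d)$, then $n\geq d^2-1$.
\item If every $W\in SU(d)$ is within operator-norm distance $1/2$ of one of them, then
\[
 n\log(6nT+1)\geq cd^2\qquad\text{and}\qquad T\geq d^{\,2-C/\log\log d}.
\]
The second bound also holds if the number of factors is unrestricted.
\end{enumerate}
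\end{theorem}
\begin{proof}
\emph{(i):} The products lie in the images of two smooth maps on $\R^n$. These images have measure zero if $n<N$.

\emph{(ii):} If $\|W-V\|\leq1$, then $\operatorname{Re}\tau(V^*W)\geq1/2$. By \eqref{eq:conc}, an operator-norm ball of radius one around $V\in G$ thus has measure at most $2e^{-d^2/16}$. Any partition of the products into classes of diameter at most $1/2$ therefore has at least $\frac12e^{d^2/16}$ classes. Rounding all durations down to multiples of $1/(6n)$ gives such a partition with at most $2(6nT+1)^n$ classes. This proves the first bound.

For the second, we may assume $T\leq d^2$. Cut each evolution into $\lceil T\rceil$ segments of duration at most one. A segment has the Dyson series
\[
 \sum_{k\geq0}i^k\sum_{j\in\{1,2\}^k}c_j\,H_{j_1}\cdots H_{j_k},\qquad c_j\geq0,\quad\sum_{j\in\{1,2\}^k}c_j\leq\frac1{k!}.
\]
The terms with $k>k_0:=\lceil5\log d/\log\log d\rceil$ contribute at most $d^{-3}$ in norm. Round the other coefficients down to multiples of $d^{-4}$. Two segments with the same rounded coefficients differ by at most $2d^{-3}+6^{k_0+1}d^{-4}\leq3d^{-3}$. So the rounded data of all segments define classes of diameter at most $1/2$. There are at most $\exp(C\lceil T\rceil2^{k_0}\log d)$ classes, and hence $\lceil T\rceil\geq cd^22^{-k_0}/\log d$.
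\end{proof}

For a typical pair, the number of switches needed for exact universality within time $2d^2$ is thus $(1+o(1))d^2$, and the minimal time is $d^{2-o(1)}$. For a fixed error $\epsilon\in(0,1/2]$ and the same time budget, Proposition~\ref{prop:net} and Theorem~\ref{thm:lower} place the number of switches between $cd^2/\log d$ and $Cd^2(\log\log d)^3/\log d$ for large $d$. We have not determined the factor $d^{o(1)}$ in the minimal time, nor whether exactly $d^2-1$ factors suffice within time $O(d^2)$.

\begin{thebibliography}{CHKT21}

\bibitem[AB25]{AB25} J. \'Alvarez-Vizoso and D. Barral, \emph{Universality of layered programmable decompositions by Fourier absorption}, arXiv:2510.19397.

\bibitem[AGZ10]{AGZ10} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem[AO76]{AO76} C. A. Akemann and P. A. Ostrand, \emph{Computing norms in group $C^*$-algebras}, Amer. J. Math. 98 (1976), 1015--1047.

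\bibitem[Avi82]{Avi82} D. Avitzour, \emph{Free products of $C^*$-algebras}, Trans. Amer. Math. Soc. 271 (1982), 423--435.

\bibitem[BC24]{BC24} C. Bordenave and B. Collins, \emph{Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations}, Invent. Math. 237 (2024); arXiv:2012.08759.

\bibitem[BCL94]{BCL94} K. Ball, E. A. Carlen and E. H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem[BGL14]{BGL14} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[Cam19]{Cam19} E. Campbell, \emph{Random compiler for fast Hamiltonian simulation}, Phys. Rev. Lett. 123 (2019), 070503.

\bibitem[CGP22]{CGP22} B. Collins, A. Guionnet and F. Parraud, \emph{On the operator norm of non-commutative polynomials in deterministic matrices and iid GUE matrices}, Camb. J. Math. 10 (2022), 195--260.

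\bibitem[CHKT21]{CHKT21} C.-F. Chen, H.-Y. Huang, R. Kueng and J. A. Tropp, \emph{Concentration for random product formulas}, PRX Quantum 2 (2021), 040305.

\bibitem[CM26]{CM26} T. Chambrion and C. Mendico, \emph{Minimal control time of large generic quantum systems at critical spectral growth}, arXiv:2611.14091.

\bibitem[DAl02]{DAl02} D. D'Alessandro, \emph{Uniform finite generation of compact Lie groups}, Systems Control Lett. 47 (2002), 87--90.

\bibitem[GW26]{GW26} M. Garbaravi\v{c}ius and M. M. Wolf, \emph{How many switches does two-Hamiltonian universality require?}, arXiv preprint, October 2026.

\bibitem[HA99]{HA99} G. Harel and V. M. Akulin, \emph{Complete control of Hamiltonian quantum systems: engineering of Floquet evolution}, Phys. Rev. Lett. 82 (1999), 1.

\bibitem[Hsu02]{Hsu02} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

\bibitem[JPV26]{JPV26} M. Junge, J. Pollack and L. Visser, \emph{Universal computation with magic Hamiltonians}, arXiv:2609.14757.

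\bibitem[Kas77]{Kas77} B. S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Math. USSR-Izv. 11 (1977), 317--333.

\bibitem[LABR19]{LABR19} J. Lee, C. Arenz, D. Burgarth and H. Rabitz, \emph{An upper bound on the time required to implement unitary operations}, arXiv:1905.11482.

\bibitem[Llo95]{Llo95} S. Lloyd, \emph{Almost any quantum logic gate is universal}, Phys. Rev. Lett. 75 (1995), 346.

\bibitem[LM14]{LM14} S. Lloyd and S. Montangero, \emph{Information theoretical analysis of quantum optimal control}, Phys. Rev. Lett. 113 (2014), 010502.

\bibitem[LM19]{LM19} S. Lloyd and R. Maity, \emph{Efficient implementation of unitary transformations}, arXiv:1901.03431.

\bibitem[Low72]{Low72} F. Lowenthal, \emph{Uniform finite generation of $SU(2)$ and $SL(2,R)$}, Canad. J. Math. 24 (1972), 713--727.

\bibitem[Lyo98]{Lyo98} T. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoam. 14 (1998), 215--310.

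\bibitem[LZ26]{LZ26} X. Liu and L. Zheng, \emph{Diameter growth of $\mathrm U(2^N)$ under cliff metrics}, arXiv:2611.27466.

\bibitem[PQSV11]{PQSV11} D. Poulin, A. Qarry, R. Somma and F. Verstraete, \emph{Quantum simulation of time-dependent Hamiltonians and the convenient illusion of Hilbert space}, Phys. Rev. Lett. 106 (2011), 170501.

\bibitem[Tao08]{Tao08} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica 28 (2008), 547--594.

\bibitem[Tsv26]{Tsv26} B. Tsvelikhovskiy, \emph{Circuit synthesis for variational quantum algorithms: the depth of algebra and geometry}, arXiv:2610.22689.

\bibitem[Ver18]{Ver18} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
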